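# A short proof of $m$-symmetric Macdonald positivity at $t=1$, with a corrected major index formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $m$-symmetric Kostka coefficient $K_{\Omega\Lambda}(q,1)$ is the generating function of a major index on standard tableaux, for all $m$-partitions $\Lambda$ and $\Omega$. The proof removes one cell at a time, using a determinant and a telescoping sum. Lapointe and Pena stated a formula of this kind, with a statistic defined by jeu de taquin. We show that their formula, as printed, holds for $m\le2$ and fails for every $m\ge3$. Our statistic repairs it and gives all the other conclusions of their theorem.

## 1. Introduction

An *$m$-partition* is a pair consisting of a vector in $\mathbb N^m$ and a partition. Throughout, $\Lambda=(\mathbf a;\lambda)$ and $\Omega=(\mathbf b;\mu)$ are $m$-partitions of the same size $n$. We write $\ell=\ell(\lambda)$, and $\nu=\mathbf b\cup\mu$ is the partition obtained by sorting the entries of $\Omega$. We call $\Omega$ *dominant* if $b_1\ge\dots\ge b_m$.

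Lapointe [L] conjectured that the coefficients in
$$J_\Lambda\Big[\frac X{1-t};q,t\Big]=\sum_\Omega K_{\Omega\Lambda}(q,t)\,s_\Omega(x;t)\tag{1}$$
lie in $\mathbb N[q,t]$. The definitions are recalled in Section 2.

### Previous results

For $m=0$ the conjecture is Haiman's theorem [H], and there is a classical major index formula at $t=1$ [M, VI.8]. For general $m$, the only treatment of $t=1$ that I know is by Lapointe and Pena. Their main theorem [LP, Theorem 28] states that, for dominant $\Omega$,
$$K_{\Omega\Lambda}(q,1)=\sum_{T\in\mathrm{SYT}(\nu)}q^{\mathrm{maj}_{\tilde\Lambda}(T_{\mathbf a})},\tag{LP}$$
where $T_{\mathbf a}$ is built from the standard tableau $T$ by jeu de taquin (see Section 4). It also states that the other $\Omega$ reduce to this case by an $S_m$-symmetry, and that $K_{\Omega\Lambda}(1,1)=|\mathrm{SYT}(\nu)|$.

Their argument uses a reproducing kernel, a factorization of (1) at $t=1$, a flagged tableau expansion, the classical $m=0$ formula, two lemmas on jeu de taquin, and an $m$-fold $q$-series cancellation.

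**Formula (LP) is false as printed when $m\ge3$**, so it cannot be proved verbatim. Since positivity is deduced from (LP), it needs a new proof in that range. We prove the theorem with a corrected statistic, which moves no entries and needs no dominance assumption.

### The statistic

The *diagram* of $\Omega$ is the Young diagram of $\nu$, in English notation, with a circle labelled $i$ appended to a row of length $b_i$ for each $i\le m$. Among rows of equal length, including length $0$, the circles occupy the top rows in increasing order. Thus circle $i$ lies in column $b_i+1$.

Put $\alpha=(a_1,\dots,a_m,\lambda_1,\dots,\lambda_\ell)$, and draw $T\in\mathrm{SYT}(\nu)$ in the diagram of $\Omega$. We use colours $1,\dots,m+\ell$. First give circle $i$ the colour $i$. Then colour the entries $n,n-1,\dots,1$, in this order, by the rule below.

Colour $i$ is *open* while fewer than $\alpha_i$ entries have received it. Its *marker* is the circle or cell that received it most recently. A colour $i>m$ has no marker until it is first used.

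> **Rule.** If the marker of an open colour lies immediately to the right of the entry $k+1$, then $k$ receives that colour. Otherwise, and when $k=n$, it receives the first open colour in the list $m,m-1,\dots,1,\ m+\ell,\dots,m+1$.

Let $w^{(i)}$ be the word of column numbers of the entries of colour $i$, read from the smallest entry to the largest. If $i\le m$, append the column number $b_i+1$ of circle $i$. Define
$$\mathrm{maj}(w)=\sum_{j:\ w_j\ge w_{j+1}}j,\qquad \mathrm{cmaj}_\Lambda(T)=\sum_{i=1}^{m+\ell}\mathrm{maj}\big(w^{(i)}\big).$$
This is the major index used in [LP], with colour classes in place of blocks of consecutive entries. For $m=0$ it is the classical statistic.

### Results

**Theorem 1.** *For all $m$-partitions $\Lambda,\Omega$ of $n$, the coefficient $K_{\Omega\Lambda}(q,t)$ is regular at $t=1$, and*
$$K_{\Omega\Lambda}(q,1)=\sum_{T\in\mathrm{SYT}(\nu)}q^{\mathrm{cmaj}_\Lambda(T)}.$$
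*In particular $K_{\Omega\Lambda}(q,1)\in\mathbb N[q]$ and $K_{\Omega\Lambda}(1,1)=|\mathrm{SYT}(\nu)|$. Moreover, $K_{\Omega\Lambda}(q,1)$ is unchanged when the same permutation is applied to $\mathbf a$ and $\mathbf b$.*

**Theorem 2.** *Formula (LP) holds for $m\le2$. For every $m\ge3$ it fails in degree $3$.*

Section 3 proves Theorem 1. It uses no result of [LP], no jeu de taquin, and not even the case $m=0$. Its only inputs on Macdonald polynomials are facts (A) and (B) of Section 2, which are also the starting point of [LP]. Section 4 proves Theorem 2 and is not needed for Theorem 1.

**Example.** Let $\Lambda=(0,1,2;\emptyset)$ and $\Omega=(2,1,0;\emptyset)$. There are two tableaux:

```
1 2 ①        1 3 ①
3 ②          2 ②
③            ③
```

In the first, entry $3$ receives colour $3$. The marker of colour $2$ is immediately to its right, so entry $2$ receives colour $2$. Entry $1$ receives colour $3$. Hence $w^{(2)}=22$, $w^{(3)}=111$, and $\mathrm{cmaj}_\Lambda=1+3=4$.

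In the second, entries $3$ and $2$ receive colour $3$, since colour $1$ is never open. Entry $1$ receives colour $2$. Hence $w^{(2)}=12$, $w^{(3)}=121$, and $\mathrm{cmaj}_\Lambda=2$. So $K_{\Omega\Lambda}(q,1)=q^2+q^4$.

## 2. Definitions and two quoted facts

We follow [L, CL] and use plethystic notation, with $X=x_1+x_2+\cdots$ and $p_r=p_r[X]$. The ring of $m$-symmetric functions is the polynomial ring
$$R_m=\mathbb Q(q,t)[x_1,\dots,x_m,p_1,p_2,\dots].$$
It has the basis $m_\Lambda=x^{\mathbf a}m_\lambda(x_{m+1},x_{m+2},\dots)$. The coefficient of $m_\Lambda$ in $f\in R_m$ is $[x^\alpha]f$, the coefficient of the monomial $x^\alpha$ in the power series $f$.

Let $\sigma_i$ exchange the indices $i$ and $i+1$. The Hecke operator
$$\mathsf T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(\sigma_i-1)$$
equals $\sigma_i$ at $t=1$. Put $H_{\mathbf a}=x^{\mathbf a}$ for weakly decreasing $\mathbf a$, and $H_{\sigma_i\mathbf a}=\mathsf T_iH_{\mathbf a}$ when $a_i>a_{i+1}$. Then $H_{\mathbf a}$ is homogeneous of degree $|\mathbf a|$ in $x_1,\dots,x_m$.

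Two scalar products are defined by declaring the basis $p_\Lambda=H_{\mathbf a}p_\lambda$ orthogonal, with
$$\langle p_\Lambda,p_\Lambda\rangle_m=t^{\mathrm{Inv}(\mathbf a)}z_\lambda,\qquad
\langle p_\Lambda,p_\Lambda\rangle_{q,t}=q^{|\mathbf a|}t^{\mathrm{Inv}(\mathbf a)}z_\lambda\prod_{i=1}^{\ell}\frac{1-q^{\lambda_i}}{1-t^{\lambda_i}}.$$
Here $\mathrm{Inv}(\mathbf a)=\#\{i<j:a_i<a_j\}$, and $z_\lambda$ has its usual meaning.

For dominant $\Omega$, the dual $m$-symmetric Schur function is
$$s^*_\Omega(x;t)=\det\big(h_{\nu_i-i+j}[X_i]\big)_{i,j=1}^{\ell(\nu)},$$
where $X_i$ is $X$ plus the variables $x_k$ whose circles lie in rows $1,\dots,i$. The others are defined by $s^*_{(\sigma_i\mathbf b;\mu)}=\mathsf T_is^*_{(\mathbf b;\mu)}$ when $b_i>b_{i+1}$. All are polynomial in $t$. The $m$-symmetric Schur functions are defined by $\langle s_\Lambda,s^*_\Omega\rangle_m=\delta_{\Lambda\Omega}t^{\mathrm{Inv}(\mathbf b)}$.

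The $m$-symmetric Macdonald polynomial $P_\Lambda$ is the Hecke symmetrization of a nonsymmetric Macdonald polynomial in the variables $x_{m+1},x_{m+2},\dots$, normalized so that $m_\Lambda$ has coefficient $1$. Its integral form is $J_\Lambda=c_\Lambda(q,t)P_\Lambda$, for an explicit scalar $c_\Lambda$. The plethysm in (1) fixes the generators $x_1,\dots,x_m$ and sends $p_r$ to $p_r/(1-t^r)$.

We use two known facts.

**(A)** (Concha and Lapointe [CL, §6].) The $P_\Lambda$ form an orthogonal basis for $\langle\,,\rangle_{q,t}$, and
$$\langle J_\Lambda,P_\Lambda\rangle_{q,t}=q^{|\mathbf a|}t^{\mathrm{Inv}(\mathbf a)}\prod_{s\in\mathbf a\cup\lambda}\big(1-q^{\mathrm{arm}(s)+1}t^{\tilde\ell(s)}\big).$$
Here $\mathrm{arm}(s)$ is the ordinary arm length, and $\tilde\ell(s)\in\mathbb N$ is a leg length whose value we do not need. This is their norm formula multiplied by its denominator $c_\Lambda$.

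**(B)** $P_\Lambda$ is regular at $t=1$, where it equals $m_\Lambda$.

Fact (B) follows from the specialization $E_\eta(x;q,1)=x^\eta$ of the nonsymmetric Macdonald polynomials, which is visible in the formula of [HHL]. Indeed, at $t=1$ Hecke symmetrization is ordinary symmetrization.

## 3. Proof of Theorem 1

Fix $N>n$ and variables $y_1,\dots,y_N$. Let $\Delta=\det(y_i^{N-j})$ and $\delta=(N-1,\dots,1,0)$. For a partition $\kappa\subseteq\nu$ with conjugate $\kappa'$, put
$$\Phi_\kappa(f)=[y^{\kappa'+\delta}]\,\Delta f.$$
For $a\ge0$ and $0\le b\le N$, put
$$Y_b=\frac{y_1+\dots+y_b+q\,(y_{b+1}+\dots+y_N)}{1-q},\qquad g_{a,b}=(q;q)_a\,e_a[Y_b],$$
where $(q;q)_a=(1-q)\cdots(1-q^a)$. We write $\chi(S)$ for $1$ or $0$ according as the statement $S$ is true or false.

We first express $K_{\Omega\Lambda}(q,1)$ as $\Phi_\nu$ of a product of the $g_{a,b}$. We then evaluate this expression one cell at a time.

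### 3.1. A product formula

The first lemma is a case of the dual Jacobi–Trudi identity for flagged Schur functions (compare [W]). We include the standard proof by complementary minors, as in [M, I.2].

**Lemma 3.** *For every $\Omega$,*
$$s^*_\Omega(x;1)=\det\big(e_{\nu'_i-i+j}[C_i]\big)_{i,j=1}^N,\qquad\text{where } C_j=X+\sum_{k\le m,\ b_k\ge j}x_k.$$

*Proof.* Since $\mathsf T_i=\sigma_i$ at $t=1$, it suffices to treat dominant $\Omega$. Let $L=\ell(\nu)$. By [M, I, (1.7)], the numbers
$$v_i=\nu_i+L-i\quad(1\le i\le L),\qquad \bar v_j=L-1+j-\nu'_j\quad(1\le j\le N)$$
partition $\{0,\dots,L+N-1\}$. Also, $v_i>\bar v_j$ exactly when $\nu_i\ge j$.

Put $u_{v_i}=x_k$ if row $i$ ends in circle $k$, and let all other $u_s$ be $0$. Set $A_s=X+u_s+u_{s+1}+\cdots$. Then $A_{v_i}=X_i$ and $A_{\bar v_j+1}=C_j$. Consider the lower unitriangular matrices
$$\mathsf H=\big(h_{r-s}[A_r]\big),\qquad \mathsf E=\big((-1)^{r-s}e_{r-s}[A_{s+1}]\big),\qquad 0\le r,s<L+N.$$
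They are inverse to each other, because for $r>s$
$$(\mathsf{HE})_{rs}=h_{r-s}[A_r-A_{s+1}]=(-1)^{r-s}e_{r-s}(u_{s+1},\dots,u_{r-1})=0.$$

The minor of $\mathsf H$ with rows $\{v_i\}$ and columns $\{0,\dots,L-1\}$ is $s^*_\Omega$. By Jacobi's theorem it equals $(-1)^n$ times the minor of $\mathsf E$ with rows $\{L,\dots,L+N-1\}$ and columns $\{\bar v_j\}$. The latter minor is $(-1)^n$ times the stated determinant. ∎

The idea of using (A) and (B) to reach $t=1$ comes from [LP]. Applying it to $s^*_\Omega$ gives the coefficient directly.

**Lemma 4.** *Put $b_i=N$ for $i>m$. Then $K_{\Omega\Lambda}(q,t)$ is regular at $t=1$, and*
$$K_{\Omega\Lambda}(q,1)=\Phi_\nu\Big(\prod_{i=1}^{m+\ell}g_{\alpha_i,b_i}\Big).\tag{2}$$

*Proof.* Let $\psi$ be the automorphism of $R_m$ given on generators by $x_i\mapsto x_i/q$ for $i\le m$, and $p_r\mapsto p_r/(1-q^r)$. Evaluating on the basis $p_\Lambda$ shows that $\langle f[X/(1-t)],f'\rangle_m=\langle f,\psi f'\rangle_{q,t}$ for all $f,f'\in R_m$. Hence
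$$t^{\mathrm{Inv}(\mathbf b)}K_{\Omega\Lambda}(q,t)=\langle J_\Lambda,\psi s^*_\Omega\rangle_{q,t}
=\langle J_\Lambda,P_\Lambda\rangle_{q,t}\cdot\big(\text{coefficient of }P_\Lambda\text{ in }\psi s^*_\Omega\big).$$
By (B), the degree $n$ transition matrix between the bases $P$ and $m$ is regular at $t=1$ and equals the identity there. The same is then true of its inverse. So we may set $t=1$, and (A) gives
$$K_{\Omega\Lambda}(q,1)=\prod_i(q;q)_{\alpha_i}\cdot q^{|\mathbf a|}\,[x^\alpha]\,\psi s^*_\Omega(x;1).\tag{3}$$

Write $\mathcal E[A]=\sum_re_r[A]$, so that $\mathcal E[A+B]=\mathcal E[A]\,\mathcal E[B]$. Since
$$e_{\nu_i'-i+j}[C_i]=[y_i^{\nu'_i+N-i}]\ y_i^{N-j}\,\mathcal E[y_iC_i],$$
Lemma 3 says that $s^*_\Omega(x;1)=\Phi_\nu\big(\mathcal E[\sum_jy_jC_j]\big)$.

Apply $\psi$. Then absorb the factor $q^{|\mathbf a|}$ in (3) by substituting $qx_i$ for $x_i$, $i\le m$, everywhere, including inside $X$. These two operations turn $C_j$ into
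$$\sum_{i\le m}x_i\Big(\frac q{1-q}+\chi(j\le b_i)\Big)+\sum_{i>m}\frac{x_i}{1-q}=\sum_{i\ge1}x_i\,\frac{q^{\chi(j>b_i)}}{1-q}.$$
So they turn $\sum_jy_jC_j$ into $\sum_ix_iY_{b_i}$. Since $[x^\alpha]\,\mathcal E[\sum_ix_iY_{b_i}]=\prod_ie_{\alpha_i}[Y_{b_i}]$, formula (3) becomes (2). ∎

The right side of (2) depends only on $\nu$ and the multiset of pairs $(\alpha_i,b_i)$. This proves the symmetry claimed in Theorem 1.

### 3.2. Removing one cell

If $c\ge1$ is a part of $\kappa$, let $\kappa^c$ be $\kappa$ with its corner cell in column $c$ removed. For a polynomial $f$ and $1\le c\le N$, we have
$$\Phi_\kappa(y_cf)=\begin{cases}\Phi_{\kappa^c}(f)&\text{if $c$ is a part of }\kappa,\\[2pt]
0&\text{if $c<N$ is not a part of $\kappa$ and $f$ is symmetric in }y_c,y_{c+1},\\[2pt]
0&\text{if }c=N.\end{cases}\tag{4}$$
The first case is the definition of $\Phi$. In the second, $\kappa'_c=\kappa'_{c+1}$, so we extract from $\Delta f$ a monomial with equal exponents of $y_c$ and $y_{c+1}$. Its coefficient vanishes by antisymmetry. In the third, $y_N$ has exponent $0$ in $y^{\kappa'+\delta}$.

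Note that $g_{a,b}$ is symmetric in $y_c,y_{c+1}$ for every $c\ne b$.

**Lemma 5.** *Let $f$ be a product of factors $g_{r,d}$ in which each $d$ is $0$, $N$, or a part of $\kappa$. Then for $a\ge1$ and any $0\le b\le N$,*
$$\Phi_\kappa(g_{a,b}\,f)=\sum_cq^{a\chi(c>b)}\,\Phi_{\kappa^c}(g_{a-1,c-1}\,f),$$
*where $c$ runs over the distinct parts of $\kappa$.*

*Proof.* Since $Y_c=Y_{c-1}+y_c$, we have
$$g_{a,c}-g_{a,c-1}=(1-q^a)\,y_c\,g_{a-1,c-1}.\tag{5}$$
Since $Y_0=qY_N$, we have $g_{a,0}=q^ag_{a,N}$. Multiply (5) by $q^{a\chi(c>b)}$ and sum over $1\le c\le N$. The left side telescopes to
$$(g_{a,b}-g_{a,0})+q^a(g_{a,N}-g_{a,b})=(1-q^a)\,g_{a,b}.$$
Therefore
$$g_{a,b}=\sum_{c=1}^Nq^{a\chi(c>b)}\,y_c\,g_{a-1,c-1}.$$
If $c<N$ is not a part of $\kappa$, then $g_{a-1,c-1}f$ is symmetric in $y_c,y_{c+1}$. So multiplying by $f$ and applying (4) gives the result. ∎

Lemma 5 places no condition on the factor being expanded. The colouring rule is designed so that all the other factors satisfy its hypothesis.

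### 3.3. The induction

Build a standard tableau of shape $\nu$ by placing $n,n-1,\dots,1$ in turn, each in a corner of the shape that is still empty. Colour each entry as it is placed. The colour of $k$ is determined by the positions of the larger entries, so it is known before $k$ is placed.

Consider a stage at which $n,\dots,k+1$ have been placed, leaving an empty shape $\kappa$ of size $k$. Let $r_j$ be the number of entries that colour $j$ still needs. Let $d_j+1$ be the column of its marker, with $d_j=N$ if it has none. Define the *value* of the stage to be
$$V=\Phi_\kappa\Big(\prod_{j\text{ open}}g_{r_j,d_j}\Big).$$
As $g_{0,d}=1$, the initial value is $K_{\Omega\Lambda}(q,1)$ by (2). Every final value is $\Phi_\emptyset(1)=1$.

Call a marker *attached* if it is in position $(\rho,\kappa_\rho+1)$ for some row $\rho$. Suppose $k\ge1$, and let $i$ be the colour that $k$ will receive.

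*Claim: every marker of an open colour other than $i$ is attached.*

Initially the markers are the circles, which are attached. Suppose the claim holds, and place $k$ in a corner $(\rho,c)$. The marker of $i$ moves to $(\rho,c)$, which is attached for the new shape. Every other marker of an open colour stays attached, unless it lies at $(\rho,c+1)$. At most one marker lies there, and if its colour is open, the rule gives that colour to $k-1$. This proves the claim.

Thus for each open colour $j\ne i$, the number $d_j$ is $0$, $N$, or a part of $\kappa$. Lemma 5 gives
$$V=\sum_cq^{r_i\chi(c>d_i)}\,V_c,\tag{6}$$
where $V_c$ is the value of the stage reached by placing $k$ in the corner in column $c$.

The entry $k$ supplies the $r_i$-th letter of $w^{(i)}$, and that letter is $c$. The next letter is $d_i+1$, unless $d_i=N$, in which case there is none. So $r_i\chi(c>d_i)$ is exactly the contribution of position $r_i$ to $\mathrm{maj}(w^{(i)})$.

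Iterating (6) therefore produces each $T\in\mathrm{SYT}(\nu)$ once, with weight $q^{\mathrm{cmaj}_\Lambda(T)}$. This proves Theorem 1. ∎

## 4. The printed formula: proof of Theorem 2

We recall the statistic in (LP) from [LP, §8]. For $k<s$, the move $k\to s$ on a standard tableau deletes $k$, lowers $k+1,\dots,s$ by one, slides the hole outward through the lowered entries by jeu de taquin, and writes $s$ in the hole.

Let $T_\circ$ be $T$ with circle $i$ replaced by the entry $n+i$, for each $i$. Put $n_i=n-a_{i+1}-\dots-a_m$. For $i=m,m-1,\dots,2$ in turn, apply the moves
$$k\to k+i-1\qquad\text{for }k=n_i,\ n_i-1,\ \dots,\ n_i-a_i+1.$$
Starting from $T_\circ$, the result is $T_{\mathbf a}$.

Now list the columns of the entries $1,\dots,n+m$ of $T_{\mathbf a}$. Cut this word into consecutive factors of lengths $\lambda_1,\dots,\lambda_\ell,a_1+1,\dots,a_m+1$. Then $\mathrm{maj}_{\tilde\Lambda}(T_{\mathbf a})$ is the sum of $\mathrm{maj}$ over these factors.

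### 4.1. Failure for $m\ge3$

Take $\Lambda=(0,1,2;\emptyset)$ and the dominant $\Omega=(2,1,0;\emptyset)$. The moves are $3\to5$, then $2\to4$, then $1\to2$. In the table, slashes separate rows.

| $T_\circ$ | after $3\to5$ | after $2\to4$ | $T_{\mathbf a}$ | factors | $\mathrm{maj}_{\tilde\Lambda}$ |
|---|---|---|---|---|---|
| 124/35/6 | 123/45/6 | 124/35/6 | 124/35/6 | 1, 21, 321 | 4 |
| 134/25/6 | 135/24/6 | 125/34/6 | 125/34/6 | 1, 21, 231 | 3 |

So (LP) gives $q^3+q^4$, whereas the example in Section 1 gives $K_{\Omega\Lambda}(q,1)=q^2+q^4$. Appending zeros to both $\mathbf a$ and $\mathbf b$ changes neither answer. Hence (LP) fails for every $m\ge3$.

The value $q^2+q^4$ can also be checked independently of Section 3. By the factorization in [LP, Proposition 14], the left side of (1) at $t=1$ is
$$\big((1-q)x_2+qs_1\big)\Big(q^2(s_2+qs_{11})+q(1-q^2)x_3s_1+(q;q)_2\,x_3^2\Big),$$
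where the Schur functions are evaluated at $X$. By definition,
$$s^*_\Omega=s_{21}[X+x_1]+x_2\,s_2[X+x_1].$$
At $t=1$ the products $x^{\mathbf c}s_\kappa[X]$ are orthonormal for $\langle\,,\rangle_m$. Only $s_{21}$ and $x_2s_2$ occur in both expressions. Their scalar product is therefore
$$q^3(1+q)+(1-q)q^2=q^2+q^4.$$

The gap in [LP] is the step asserting that the sum over $c_{m-1}$ can be treated like the sum over $c_m$. In this example, in their notation, the term $c_2=1$ produces the tableau 135/24/6 with a factor $1-q$. No term with $c_2=0$ produces that tableau, so the required cancellation does not occur.

### 4.2. Validity for $m\le2$

For $m\le1$ we have $T_{\mathbf a}=T_\circ$. The first clause of our rule never applies, so the colour classes are the blocks of consecutive entries used in (LP). Thus (LP) is Theorem 1.

Let $m=2$ and $b_1\ge b_2$. The move $k\to k+1$ exchanges $k$ and $k+1$, unless they are adjacent, in which case it does nothing. So, up to relabelling, $T_{\mathbf a}$ arises by treating circle $1$ as a hole and sliding it inward through the $a_2$ largest entries of $T$. Taken in decreasing order, each of these entries changes places with the hole if it is adjacent to it.

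The slide preserves the descents among these entries. Indeed, slides preserve the Knuth class of the reading word [F, §2.1], and Knuth moves never exchange consecutive integers.

It also preserves whether $n$ forms a descent with circle $2$. The column of $n$ changes only if $n$ is immediately to the left of circle $1$. As $n$ occupies a corner, this forces $b_2<b_1$, and then there is a descent both before and after the slide.

Hence $\mathrm{maj}_{\tilde\Lambda}(T_{\mathbf a})=\sum_i\mathrm{maj}(w^{(i)})$, with two changes to the definitions of Section 1:

- Each entry receives the first open colour in the list.
- The last letter of $w^{(1)}$ is the final column of the hole.

Run the induction of Section 3.3 with this colouring, using the hole as the marker of colour $1$ until that colour is first used. During this time the hole is an addable cell of $\kappa$, so it is attached. No colour $i>2$ has a marker before its turn. Lemma 5 therefore applies at every step.

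It remains to check that moving the hole does not change the value of a stage. Its column changes only when an entry of colour $2$ is placed immediately to its left, say in column $c$. Then $d_1$ changes from $c$ to $c-1$.

The row of that entry was the only row of length $c$, because it had both a corner and an addable cell. So $c$ is not a part of the new shape. The other factors have second index $c-1$ or $N$, so they are symmetric in $y_c,y_{c+1}$. By (5) and (4), replacing $g_{a_1,c}$ by $g_{a_1,c-1}$ leaves the value unchanged. (If $a_1=0$, both equal $1$.)

Thus (6) holds at every step, and iterating it gives (LP). ∎
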